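\documentclass[pra,aps,a4paper,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Diffraction of a Bose-Einstein Condensate Determines the Joint Photon Statistics of Two Quantized Light Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a condensate diffracted by the two counterpropagating modes of a ring cavity, with no mean-field approximation for the atoms or the light. The populations of the diffraction orders depend on the state of the light only through its joint photon number distribution. We prove that their time dependence in turn determines this distribution whenever it has exponential tails. The result holds for any number of atoms, with recoil, collisions and cavity damping included. As a consequence, the diffraction is symmetric at all times if and only if the distribution is invariant under exchange of the two modes. In particular, coherent states of unequal intensities diffract asymmetrically, contrary to an earlier prediction. The Raman-Nath regime is solved exactly. In that regime, for one atom and lossless light with at most $K$ photons, $\lfloor K/2\rfloor+1$ pulse durations are necessary and sufficient to recover the distribution.
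\end{abstract}

\maketitle

\section{Introduction}

The exchange of momentum between light and a Bose-Einstein condensate (BEC) underlies pulsed standing-wave diffraction \cite{Ovchinnikov}, matter-wave superradiance \cite{Inouye} and self-organization in optical cavities \cite{Baumann}. In a high-finesse resonator the grating is itself a quantum system, and diffraction of a condensate by a grating formed from a cavity vacuum and a coherent pump has recently been observed \cite{Christodoulou}. It is then natural to ask which properties of the light a diffraction pattern records.

For standing-wave modes, atomic deflection is known to reveal the photon statistics of one mode \cite{Akulin,Herkommer,Khalique}, and related schemes probe fields in two cavities \cite{Khosa,Maximo}. Running waves behave differently, because each recoil moves a photon from one mode to the other. This was shown for one atom by Shore, Meystre and Stenholm \cite{Shore}, and it also affects atom interferometers with quantized pulses \cite{Soukup}. Meiser, Search and Meystre \cite{Meiser} treated several fermions in a ring cavity, using numerical solutions for a few atoms and truncated moment equations. The SU(2) description of the two modes used below appears in their work, in the theory of beam splitters \cite{Campos}, and in free-electron laser theory (see \cite{Dattoli} and references therein).

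The work closest to ours is that of Zhang \emph{et al.} \cite{Zhang}, who described a condensate in a lossless ring cavity by a single-atom wave function. From an approximate short-time solution and numerical integration they found that imbalanced number states give asymmetric diffraction. They also concluded that coherent states give symmetric diffraction at any imbalance, and attributed the asymmetry to the number-state character of the light.

In this paper we decide the symmetry question for every state of light with exponentially decaying photon statistics. We do so by proving a stronger statement: the diffraction pattern and the joint photon number distribution determine each other, for any atom number and in the presence of recoil, collisions and damping. To our knowledge neither result was known, even for one atom. They confirm the finding of Ref.~\cite{Zhang} for number states and correct it for coherent states. Section II sets up the model. Sections III and IV treat number states and coherent states. Section V proves the general result, and Section VI summarizes.

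\section{The model and its symmetries}

We consider $N$ bosonic atoms coupled to two degenerate running waves with wave numbers $\pm k_c$ and annihilation operators $\hat a_R,\hat a_L$. The light is far detuned, so the excited atomic state is eliminated. We set $\hbar=1$ and measure the positions $x_j$ in units of $1/2k_c$ and the momenta $p_j$ in units of $2k_c$. The atoms obey periodic boundary conditions on an interval whose length is a multiple of $2\pi$. In a frame that removes the terms proportional to the total photon number, $H=H_A+V$ with
\begin{align}
H_A&=4\omega_r\sum_j p_j^2+\sum_{i<j}U(x_i-x_j),\notag\\
V&=G\,(B\,\hat a_L^\dagger\hat a_R+B^\dagger\hat a_R^\dagger\hat a_L),\qquad B=\sum_{j=1}^N e^{ix_j}.
\label{H}
\end{align}
Here $\omega_r$ is the recoil frequency and $G\neq0$ the two-photon coupling. For $N=1$ this is the Hamiltonian of Ref.~\cite{Zhang}. We only use that $H_A$ is self-adjoint and invariant under translations and reflection, so contact interactions are allowed. Both modes lose photons at a rate $\kappa\ge0$,
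\begin{align}
\dot\rho&=-i[H,\rho]+\kappa\mathcal D\rho,\notag\\
\mathcal D\rho&=\sum_{m=R,L}\Big(\hat a_m\rho\,\hat a_m^\dagger-\tfrac12\{\hat a_m^\dagger\hat a_m,\rho\}\Big).
\label{master}
\end{align}

At $t=0$ all atoms have zero momentum and the light is in an arbitrary state $\rho_F$. Let $|r,l\rangle$ be the state with $r$ right-going and $l$ left-going photons. The joint photon number distribution is
\begin{equation}
P_{rl}=\langle r,l|\rho_F|r,l\rangle ,
\end{equation}
and $\av{\cdot}_P$ denotes an average over it. We say that $P$ has exponential tails if $\av{e^{\epsilon(r+l)}}_P<\infty$ for some $\epsilon>0$, and we assume this throughout. It holds for number, coherent, thermal and squeezed states, and for their finite superpositions and mixtures.

The diffraction pattern is the set of mean fractions $f_n(t)$ of atoms with integer momentum $n$. We collect them in
\begin{equation}
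\chi(\varphi,t)=\sum_n f_n(t)e^{in\varphi}=\Tr[O_\varphi\rho(t)],
\end{equation}
where $O_\varphi=\sum_ne^{in\varphi}\Pi_n$ and $\Pi_n$ projects on $p_1=n$. Collisions may also populate momenta between the orders, but those populations will not be needed.

Two symmetries constrain $\chi$. Let $Q=\sum_jp_j$. The unitary operators
\begin{equation*}
\exp[i\theta_R(\hat a_R^\dagger\hat a_R+Q)+i\theta_L(\hat a_L^\dagger\hat a_L-Q)]
\end{equation*}
leave Eq.~(\ref{master}) and $O_\varphi$ invariant. On the initial state they only shift the phases of the two modes. Averaging over $\theta_R$ and $\theta_L$ therefore replaces $\rho_F$ by its diagonal without changing $\chi$, so that
\begin{equation}
\chi(\varphi,t)=\sum_{r,l}P_{rl}\,\chi_{rl}(\varphi,t),
\label{mix}
\end{equation}
where $\chi_{rl}$ is the pattern produced by $|r,l\rangle$. The reflection $x_j\to-x_j$ combined with $R\leftrightarrow L$ is also a symmetry, and gives
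\begin{equation}
\chi_{rl}(-\varphi,t)=\chi_{lr}(\varphi,t).
\label{mirror}
\end{equation}
Thus the mirror image of the pattern of $P$ is the pattern of the exchanged distribution $P^T_{rl}=P_{lr}$.

\section{Light fields in number states}

\subsection{Raman-Nath regime}

In the Raman-Nath regime $H_A$ is dropped. The momenta stay integer, so $O_\varphi$ can be replaced by the translation $e^{i\varphi p_1}$. Let $x_\pm$ be the configurations obtained from $x=(x_1,\dots,x_N)$ by $x_1\to x_1\pm\varphi/2$, and let $B_\pm$ and $V_\pm$ be the corresponding values of $B$ and $V$. Then $\chi=\av{\Tr\,\sigma}_x$, where $\av{\cdot}_x$ is the average over independent uniform positions and the field operator $\sigma\propto\langle x_+|\rho|x_-\rangle$ obeys
\begin{equation}
\dot\sigma=-i(V_+\sigma-\sigma V_-)+\kappa\mathcal D\sigma,\qquad\sigma(0)=\rho_F .
\label{sigma}
\end{equation}
Each $V_\pm=G\hat a^\dagger h_\pm\hat a$ acts as a beam splitter on $\hat a=(\hat a_R,\hat a_L)^T$. With $\tau=Gt$, we define
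\begin{align}
h_\pm&=\begin{pmatrix}0&B_\pm^*\\B_\pm&0\end{pmatrix},\notag\\
g(t)&=e^{i\tau h_-}e^{-i\tau h_+}=\begin{pmatrix}z&v\\-v^*&z^*\end{pmatrix}.
\end{align}
Here $|z|^2+|v|^2=1$ and
\begin{align}
z={}&\cos(\tau|B_-|)\cos(\tau|B_+|)\notag\\
&+\sin(\tau|B_-|)\sin(\tau|B_+|)\frac{B_-^*B_+}{|B_-B_+|}.
\label{z}
\end{align}

We solve Eq.~(\ref{sigma}) with coherent states as a generating function. For $\rho_F=|\alpha\rangle\langle\alpha|$ with $\alpha=(\alpha_R,\alpha_L)^T$, substitution shows that
\begin{equation*}
\sigma=C(t)\,e^{\hat a^\dagger\alpha_+}|0,0\rangle\langle0,0|e^{\alpha_-^\dagger\hat a},
\end{equation*}
with $\alpha_\pm=e^{-\kappa t/2}e^{-i\tau h_\pm}\alpha$ and $\dot C=\kappa\,\alpha_-^\dagger\alpha_+C$. Since $\Tr\,\sigma=Ce^{\alpha_-^\dagger\alpha_+}$, we obtain $\frac{d}{dt}\ln\Tr\,\sigma=e^{-\kappa t}\alpha^\dagger\dot g\alpha$. Put $I_{R,L}=|\alpha_{R,L}|^2$ and
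\begin{equation}
\mu=\int_0^te^{-\kappa t'}\dot z\,dt',\qquad\nu=\int_0^te^{-\kappa t'}\dot v\,dt'.
\end{equation}
The average of $\Tr\,\sigma$ over the phases of $\alpha$ is then
\begin{equation}
e^{\mu I_R+\mu^*I_L}J_0\big(2|\nu|\sqrt{I_RI_L}\big).
\label{gen}
\end{equation}
This is the Poisson average of the number-state results. The Poisson average of $(r)_j=r(r-1)\cdots(r-j+1)$ is $I_R^j$, and likewise for $l$. Expanding Eq.~(\ref{gen}) therefore gives the exact solution
\begin{equation}
\chi_{rl}=\sum_{a,b,c\ge0}\frac{(r)_{a+c}(l)_{b+c}}{a!\,b!\,c!^2}\big\langle\mu^a\mu^{*b}(-|\nu|^2)^c\big\rangle_x
\label{exact}
\end{equation}
for any $N$ and $\kappa$. The sum is finite.

For $\kappa=0$ we have $\mu=z-1$ and $|\nu|^2=1-|z|^2$. The sums over $a$ and $b$ give $\chi_{rl}=\av{Z_{rl}(z)}_x$, where
\begin{equation}
Z_{rl}(z)=\sum_c\binom rc\binom lc z^{r-c}z^{*\,l-c}(|z|^2-1)^c
\label{Z}
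\end{equation}
are the Zernike disc polynomials \cite{Wunsche}. They are the diagonal matrix elements of $g$ in the spin-$(r+l)/2$ representation, so $|Z_{rl}|\le1$ and $Z_{rl}(1)=1$. For one atom no position average remains, and
\begin{equation}
z=1-s+se^{i\varphi},\qquad s=\sin^2\tau .
\label{circle}
\end{equation}

We shall also need the expansion in $G$. The functions $\mu$ and $|\nu|^2$ are even in $G$, and their leading terms are
\begin{align}
\mu&=-\tau^2u\,\big[1-\tfrac23\kappa t+O(t^2)\big]+O(G^4),\notag\\
|\nu|^2&=\tau^2(u+u^*)\big[1-\kappa t+O(t^2)\big]+O(G^4).
\label{munu}
\end{align}
Here $u=\frac12(|B_+|^2+|B_-|^2)-B_-^*B_+$, or explicitly
\begin{equation}
u=2\sin\frac\varphi2\Big[\sin\frac\varphi2-i\Big(\cos\frac\varphi2+W\Big)\Big],
\label{u}
\end{equation}
with $W=\sum_{j\ge2}\cos(x_j-x_1)$.

\subsection{Bragg regime}

Following Ref.~\cite{Zhang}, we use this name for the full dynamics, in which $H_A$ is kept. We do not solve it in closed form, but its dependence on $r$ and $l$ has a simple structure. Define
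\begin{equation}
X=r(l+1),\qquad Y=l(r+1).
\end{equation}
Let $\mathcal A_k$ be the space of polynomials in $X,Y$ of total degree at most $k$. Let $\mathcal B_k$ be the space of polynomials in $r,l$ of degree at most $k$ in each variable. Clearly $\mathcal A_k\subset\mathcal B_k$.

We expand the solution of Eq.~(\ref{master}) in powers of $V$, treating $H_A$ and the damping exactly. States with at most $r+l$ photons form an invariant subspace, on which $\|V\|\le|G|N(r+l)$. The perturbed and unperturbed evolutions are both contractions in trace norm. Hence the error in $\chi_{rl}$ after the terms of order less than $j$ is at most
\begin{equation}
[2|\tau|N(r+l)]^j/j!\,.
\label{rem}
\end{equation}

The unperturbed evolution acts separately on atoms and light. The term of order $j$ is therefore
\begin{equation}
\chi^{(j)}_{rl}=G^j\sum_w\int_{0<t_1<\dots<t_j<t}\!\!\!d^jt\;A_w\,F_w(r,l).
\label{dyson}
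\end{equation}
The finite sum over $w$ records which of the two parts of $V$ acts at each time, and whether it acts from the left or the right. The atomic factor $A_w$ depends on $\varphi$ and the times, but not on $r$, $l$ or $\kappa$. The field factor $F_w$ depends on the times only through $\kappa t_1,\dots,\kappa t_j,\kappa t$. These factors have three properties.

(a) As $t\to0$, $A_w$ tends uniformly in $\varphi$ to its constant Raman-Nath value. This holds because $B$ and $O_\varphi$ are bounded and $e^{-iH_At}$ is strongly continuous.

(b) $F_w$ vanishes for odd $j$. For $j=2k$ it belongs to $\mathcal B_k$, with coefficients that are smooth in the times. To see this, use the Heisenberg picture and normal order after each insertion of $V$. Each insertion supplies one operator of each mode, normal ordering removes operators of a mode in pairs, and damping multiplies a normally ordered monomial by an exponential. Only monomials $\hat a_R^{\dagger m}\hat a_R^m\hat a_L^{\dagger m'}\hat a_L^{m'}$ have diagonal elements. They occur only for even $j$, have $m,m'\le j/2$, and give $(r)_m(l)_{m'}$.

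(c) For $\kappa=0$ and $j=2k$, $F_w$ belongs to $\mathcal A_k$. In this case $F_w$ is zero or the amplitude of a closed path of $2k$ steps on the ladder $|r-q,l+q\rangle$. A closed path crosses each link equally often in both directions. Its amplitude is thus a product of $k$ squared matrix elements
\begin{equation}
(r-q)(l+q+1)=X+q(X-Y)-q(q+1),
\end{equation}
each of which lies in $\mathcal A_1$. The formula also covers paths that would leave the ladder, since it vanishes at $q=r$ and $q=-l-1$.

As a first application, take $j=2$. By (a), the leading behavior of $\chi_{rl}^{(2)}$ is its Raman-Nath value $-\tau^2\av{Xu+Yu^*}_x$, and $\av{u}_x=1-e^{i\varphi}$. The term $\chi^{(0)}$ is independent of the light and even in $\varphi$. Equations (\ref{mix}) and (\ref{rem}) then give
\begin{equation}
f_1-f_{-1}=\av{r-l}_P\,\tau^2+o(t^2).
\label{first}
\end{equation}
Thus every imbalanced number state diffracts asymmetrically, whatever the atom number, recoil, interactions and damping.

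\section{Light fields in coherent states}

Equation (\ref{first}) involves only the mean photon numbers. Coherent states with $I_R\ne I_L$ therefore have the same initial asymmetry as number states with the same imbalance. For $I_R=I_L$, Eqs.~(\ref{mix}) and (\ref{mirror}) show that the pattern is symmetric at all times.

The whole Raman-Nath pattern is the position average of Eq.~(\ref{gen}). For $N=1$ and $\kappa=0$ we have $\mu=s(e^{i\varphi}-1)$ and $|\nu|=|\sin2\tau\,\sin(\varphi/2)|$. The identity $J_0(2y\sin\frac\varphi2)=\sum_nJ_n^2(y)e^{in\varphi}$ then yields
\begin{align}
f_n={}&e^{-s(I_R+I_L)}\sum_{i,j\ge0}\frac{(sI_R)^i(sI_L)^j}{i!\,j!}\notag\\
&\times J^2_{n-i+j}\big(\sqrt{I_RI_L}\,\sin2\tau\big).
\label{coh}
\end{align}
This is a Bessel pattern displaced by the difference of two Poisson variables. They describe spontaneous scattering out of each beam into the other.

The symmetric pattern of Ref.~\cite{Zhang} results from replacing both creation and annihilation operators by coherent amplitudes. That step is not exact, since $|\alpha\rangle$ is not an eigenstate of the creation operators, and it omits the Poisson displacements. In Eq.~(\ref{coh}) it is justified when $\tau\ll1$ and $s(I_R+I_L)\ll1$. The difference is clearest for $I_L=0$. The replacement then predicts no diffraction, whereas Eq.~(\ref{coh}) is a Poisson distribution over the forward orders.

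For any $N$, the mean recoil in the lossless Raman-Nath regime follows from conservation of $Q+\hat a_R^\dagger\hat a_R$. At fixed positions a photon changes mode with probability $\sin^2(\tau|B|)$, so
\begin{equation}
\sum_nnf_n=\frac{\av{r-l}_P}{N}\,\big\langle\sin^2(\tau|B|)\big\rangle_x .
\label{mean}
\end{equation}
Number and coherent states with the same imbalance thus give the same mean recoil at every pulse duration. For $N\ge2$, $|B|$ has a continuous distribution, and the mean recoil of imbalanced light never returns to zero.

\section{Light fields in arbitrary states}

\subsection{Raman-Nath regime}

For one atom and $\kappa=0$, Eq.~(\ref{mix}) reads $\chi=\sum P_{rl}Z_{rl}(z)$. By Eq.~(\ref{circle}), a pulse of given duration measures this function on a circle of radius $s$ that touches the unit circle at $z=1$. As $\tau$ runs from $0$ to $\pi/2$, these circles fill the unit disc. The disc polynomials obey \cite{Wunsche}
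\begin{equation*}
\int_{|z|\le1}Z_{rl}Z_{r'l'}^*\,d^2z=\frac{\pi\,\delta_{rr'}\delta_{ll'}}{r+l+1},
\end{equation*}
and $d^2z=s(1-\cos\varphi)\,ds\,d\varphi$. Hence
\begin{equation}
P_{rl}=\frac{r+l+1}{\pi}\int_0^1\!s\,ds\int_0^{2\pi}\!d\varphi\,(1-\cos\varphi)\,\chi\,Z_{rl}^* .
\label{inv}
\end{equation}
This inversion needs no tail condition. It is also stable, because Parseval's identity gives, for two distributions $P,P'$ with patterns $f,f'$,
\begin{equation}
\sum_{r,l}\frac{(P_{rl}-P'_{rl})^2}{r+l+1}\le\sup_t\Big(\sum_n|f_n-f_n'|\Big)^2 .
\end{equation}

If the light has at most $K\ge1$ photons, finitely many durations suffice. The polynomial $Z_{rl}$ has real coefficients and leading term $\binom{r+l}{r}z^rz^{*l}$. The $Z_{rl}$ with $r+l\le K$ are therefore a basis of the polynomials in $z,z^*$ of degree at most $K$.

Suppose that $P$ and $P'$ give equal patterns at $m$ distinct values $s>0$. Then $\sum(P_{rl}-P'_{rl})Z_{rl}$ vanishes on $m$ circles. It is thus divisible by the product of the $m$ distinct irreducible quadratics $|z-1+s|^2-s^2$. If $2m>K$, it must vanish identically, and $P=P'$.

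If $2m\le K$, the product itself can be written as $\sum d_{rl}Z_{rl}$ with real $d_{rl}$ and $r+l\le K$. It vanishes at $z=1$, so $\sum d_{rl}=0$. Adding a small multiple of $d$ to any $P$ that is strictly positive on $r+l\le K$ gives a different distribution with the same $m$ patterns. Hence exactly $\lfloor K/2\rfloor+1$ pulse durations are needed to recover every such distribution.

\subsection{Bragg regime}

We now turn to the full dynamics (\ref{master}), for which our main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $N\ge1$, $G\ne0$, $H_A$ and $\kappa\ge0$, and consider states of light whose joint photon number distributions have exponential tails.}

\emph{(i) Two states give the same populations $f_n(t)$ for all $n$ and $t$ if and only if they have the same distribution. If the distributions differ, the patterns differ at every sufficiently small $t>0$.}

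\emph{(ii) A state gives $f_n(t)=f_{-n}(t)$ for all $n$ and $t$ if and only if $P_{rl}=P_{lr}$ for all $r,l$. Otherwise the pattern is asymmetric at every sufficiently small $t>0$.}
\medskip

By Eq.~(\ref{mirror}), part (ii) is part (i) applied to $P$ and $P^T$. Equal distributions give equal patterns by Eq.~(\ref{mix}). It remains to show that if $P$ and $P'$ give equal patterns along a sequence of positive times tending to zero, then $\delta=P-P'$ vanishes.

We write $\av F_\delta=\sum\delta_{rl}F(r,l)$, and say that $\delta$ annihilates a space of functions if $\av F_\delta=0$ on that space. The idea is that each new order in $G$ contains new photon moments, with leading coefficients that do not depend on $H_A$. Two algebraic facts show that these moments can be separated.

The first concerns the Taylor coefficients in
\begin{equation}
Z_{rl}(z)=\sum_{a,b}T_{ab}(r,l)\,(z-1)^a(z^*-1)^b .
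\end{equation}
We claim that \emph{the $T_{ab}$ with $a+b\le k$ form a basis of $\mathcal A_k$}. The disc polynomials satisfy
\begin{align}
\mathcal XZ_{rl}&=XZ_{rl},&\mathcal X&=z\partial_z+(|z|^2-1)\partial_z\partial_{z^*},\notag\\
\mathcal YZ_{rl}&=YZ_{rl},&\mathcal Y&=z^*\partial_{z^*}+(|z|^2-1)\partial_z\partial_{z^*}.
\label{eig}
\end{align}
Indeed, for $e_c=z^{r-c}z^{*\,l-c}(|z|^2-1)^c$ one finds
\begin{equation*}
(\mathcal X-X)e_c=(r-c)(l-c)(e_{c+1}-e_c)+c^2(e_{c-1}-e_c),
\end{equation*}
and these terms cancel in the sum (\ref{Z}). The equation for $\mathcal Y$ follows by conjugation.

Thus $X^aY^b=(\mathcal X^a\mathcal Y^bZ_{rl})(1)$. The coefficient of the second derivative in Eq.~(\ref{eig}) vanishes at $z=1$, so each operator lowers the order of a zero there by at most one. It follows that $X^aY^b$ is a linear combination of the $T_{a'b'}$ with $a'+b'\le a+b$, with coefficients independent of $r$ and $l$. The monomials $X^aY^b$ are linearly independent, because the Jacobian $\partial(X,Y)/\partial(r,l)=r+l+1$ is nonzero. Those with $a+b\le k$ are as numerous as the $T_{ab}$ with $a+b\le k$, and the claim follows.

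The second fact is that \emph{the $k+1$ functions $\av{u^au^{*b}}_x$ of $\varphi$, with $a+b=k$, are linearly independent}. It is equivalent to prove this for the functions $\av{(\mathrm{Re}\,u)^{k-b}(\mathrm{Im}\,u)^b}_x$ with $0\le b\le k$. By Eq.~(\ref{u}) they equal
\begin{equation}
(-1)^b2^k\sin^{2k-b}\frac\varphi2\;\Big\langle\Big(\cos\frac\varphi2+W\Big)^b\Big\rangle_x .
\end{equation}
The odd moments of $W$ vanish, so $\av{(1+W)^b}_x\ge1$. The $b$th function therefore has a zero of order exactly $2k-b$ at $\varphi=0$. These orders are distinct, which proves independence.

We now prove the theorem for $\kappa=0$. Normalization shows that $\delta$ annihilates $\mathcal A_0$. Suppose that it annihilates $\mathcal A_{k-1}$. By (b) and (c), all terms of order less than $2k$ drop out of $\av{\chi_{rl}}_\delta$ at every time. The terms beyond order $2k$ contribute $O(t^{2k+2})$, by Eq.~(\ref{rem}) and the finiteness of all photon moments. By (a), the term of order $2k$ has the same leading behavior as in the Raman-Nath regime, where $z-1=-\tau^2u+O(\tau^4)$. The $T_{ab}$ with $a+b<k$ are annihilated, so
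\begin{equation}
\av{\chi_{rl}}_\delta=(-\tau^2)^k\!\sum_{a+b=k}\!\av{T_{ab}}_\delta\av{u^au^{*b}}_x+o(t^{2k}).
\label{lead}
\end{equation}
The left side vanishes along our sequence of times. Hence the sum vanishes for every $\varphi$, and the second fact gives $\av{T_{ab}}_\delta=0$ for $a+b=k$. By the first fact, $\delta$ annihilates $\mathcal A_k$. By induction, $\av{X^aY^b}_\delta=0$ for all $a$ and $b$.

To finish, consider
\begin{equation}
\big\langle\cos(\omega_1\sqrt X)\cos(\omega_2\sqrt Y)\big\rangle_\delta .
\label{ft}
\end{equation}
Since $\sqrt X+\sqrt Y\le r+l+1$, the tail condition makes this function analytic in a strip $|\mathrm{Im}\,\omega_{1,2}|<\epsilon$. All its Taylor coefficients at the origin vanish, so it is identically zero. It is the Fourier transform of the measure that spreads each weight $\delta_{rl}$ evenly over the points $(\pm\sqrt X,\pm\sqrt Y)$. The pair $(X,Y)$ determines $(r,l)$, because
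\begin{equation*}
r-l=X-Y,\quad(r+l+1)^2=(X-Y)^2+2(X+Y)+1 .
\end{equation*}
Therefore $\delta=0$.

\subsection{Cavity damping}

For $\kappa>0$ the field factors lie in the larger space $\mathcal B_k$. Passing from $\mathcal B_{k-1}$ to $\mathcal B_k$ adds $2k+1$ moments, while Eq.~(\ref{lead}) supplies only $k+1$ conditions. The missing ones come from the order $t^{2k+1}$.

Normalization again covers $\mathcal B_0$. Suppose that $\delta$ annihilates $\mathcal B_{k-1}$, and hence $\mathcal A_{k-1}$. By (b), all terms of order less than $2k$ drop out. In the term of order $2k$ we write
\begin{equation*}
F_w=F_w^0+\kappa F_w^1+O(t^2),
\end{equation*}
where $F_w^0\in\mathcal A_k$ is the lossless factor and $F_w^1$ is linear in the times. Equation (\ref{lead}) is unchanged, so $\delta$ annihilates $\mathcal A_k$ as before. The contribution of $F_w^0$ then vanishes \emph{at every time}, including all its corrections from recoil and collisions.

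What remains of $\av{\chi_{rl}}_\delta$ is the contribution of $F_w^1$ and an error $O(t^{2k+2})$. By (a), this contribution is $t^{2k+1}$ times its Raman-Nath coefficient, up to $o(t^{2k+1})$. That coefficient must also vanish. We conclude that, in the $G^{2k}$ part of the Raman-Nath expression for $\av{\chi_{rl}}_\delta$, the coefficients of both $t^{2k}$ and $t^{2k+1}$ are zero.

We read these coefficients from Eqs.~(\ref{exact}) and (\ref{munu}). Only terms with $a+b+c\le k$ contribute at order $G^{2k}$. Among them, $(r)_{a+c}(l)_{b+c}$ lies in $\mathcal B_{k-1}$ unless $a+b+c=k$ and $ab=0$. Let $\sum'$ run over these $2k+1$ triples, and put
\begin{equation*}
m_{abc}=\frac{\av{(r)_{a+c}(l)_{b+c}}_\delta}{a!\,b!\,c!^2}.
\end{equation*}
The $G^{2k}$ part is then
\begin{align}
(-\tau^2)^k{\sum}'&m_{abc}\av{u^au^{*b}(u+u^*)^c}_x\notag\\
&\times\Big[1-\kappa t\Big(k-\frac{a+b}3\Big)+O(t^2)\Big].
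\end{align}
By the second fact above, the vanishing of the two coefficients gives two polynomial identities in independent variables $u$ and $u^*$:
\begin{align}
{\sum}'m_{abc}\,u^au^{*b}(u+u^*)^c&=0,\notag\\
{\sum}'(a+b)\,m_{abc}\,u^au^{*b}(u+u^*)^c&=0.
\end{align}

Set $u=y$ and $u^*=1-y$, and define
\begin{equation*}
R(y)=\sum_{a=1}^km_{a,0,k-a}\,y^a,\qquad L(y)=\sum_{b=1}^km_{0,b,k-b}\,y^b .
\end{equation*}
The identities become
\begin{align}
R(y)+L(1-y)+m_{00k}&=0,\notag\\
yR'(y)+(1-y)L'(1-y)&=0 .
\end{align}
Differentiating the first gives $L'(1-y)=R'(y)$, and the second then reduces to $R'(y)=0$. Neither polynomial has a constant term, so $R=L=0$ and $m_{00k}=0$.

The $2k+1$ polynomials $(r)_{a+c}(l)_{b+c}$ in $\sum'$, together with $\mathcal B_{k-1}$, span $\mathcal B_k$. Hence $\delta$ annihilates $\mathcal B_k$. By induction all moments of $\delta$ vanish, and the argument based on Eq.~(\ref{ft}) gives $\delta=0$. This completes the proof of the theorem.

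\subsection{Consequences}

Equal mean intensities do not guarantee symmetric diffraction. If $\av r_P=\av l_P$, then $\delta=P-P^T$ annihilates $\mathcal B_1$, and Eq.~(\ref{lead}) applies with $k=2$ for any $\kappa$. Differentiating Eq.~(\ref{eig}) at $z=1$ gives $T_{11}=XY/2$ and $T_{20}=(X^2-X-XY/2)/2$, with $T_{02}$ obtained by exchanging $X$ and $Y$. Equation (\ref{u}) gives $\av{u^2-u^{*2}}_x=2i\sin2\varphi-4i\sin\varphi$. Therefore
\begin{equation}
f_2-f_{-2}=\tfrac12\av{X^2-Y^2}_P\,\tau^4+o(t^4).
\label{second}
\end{equation}
For independent modes with common mean $\bar n$, the coefficient of $\tau^4$ is
\begin{equation}
(\bar n+\tfrac12)(\mathrm{Var}\,r-\mathrm{Var}\,l).
\end{equation}
A coherent beam opposed by a number state of the same intensity thus diffracts asymmetrically.

Even identical single-mode statistics are not enough. The equal mixture of $|0,1\rangle$, $|1,2\rangle$ and $|2,0\rangle$ has equal marginals, but $\av{X^2-Y^2}_P=-4/3$.

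The theorem also identifies what distinguishes number states from classical light. Every mixture of coherent states has $P_{00}>0$. Hence no such mixture with exponential tails reproduces the time-dependent pattern of a number state other than the vacuum. Asymmetry alone does not certify nonclassical light, but the complete pattern of a number state does.

Finally, the atoms need not start in an ideal condensate if the distribution of their total momentum is recorded. Let $\rho_A$ be any atomic state that commutes with $Q$, for example a thermal state of the interacting gas, and replace $O_\varphi$ by $e^{i\varphi Q}$. Equation (\ref{mix}), properties (a)--(c) and the first fact are unchanged. Now $B_+=e^{i\varphi}B_-$, so $u=|B|^2(1-e^{i\varphi})$. For $a+b=k$ the averages $\av{u^au^{*b}}_x$ are replaced by
\begin{equation*}
\Tr\big[|B|^{2k}e^{i\varphi Q}\rho_A\big]\,(1-e^{i\varphi})^k(-e^{-i\varphi})^b .
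\end{equation*}
The trace is continuous in $\varphi$ and positive at $\varphi=0$, so these functions are again linearly independent. Part (i) of the theorem therefore holds for the total momentum distribution, and so does part (ii) if $\rho_A$ is reflection invariant.

\section{Summary}

We have shown that the diffraction pattern of a condensate in two quantized running waves is equivalent to the joint photon number distribution of the light, provided that distribution has exponential tails. The equivalence holds for any atom number, with recoil, collisions and damping. The pattern is symmetric at all times exactly when the distribution is symmetric under exchange of the modes, so number states and coherent states obey the same criterion. In the Raman-Nath regime we obtained the pattern exactly. For one atom without loss we also found a stable inversion formula and the minimal number of pulse durations.

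The analysis assumes a uniform gas, an undriven cavity and equal damping of the two modes. Beyond the lossless single-atom Raman-Nath case, the theorem establishes uniqueness from exact data, and we have not bounded the number of measurements needed in the presence of noise. A trap or an initial density grating breaks the symmetry behind Eq.~(\ref{mix}), and may give access to the coherences between number states as well.

\end{document}
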